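\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Kb}{\overline K}

\title{Complete permutation polynomials of small degree are affine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the complete permutation polynomials of degree at most $q^{1/4}$ over an arbitrary finite field $\F_q$: each of them is a linearized polynomial plus a constant. For prime fields this is the Chowla--Zassenhaus conjecture, proved by Cohen. The result follows from a gap theorem: two exceptional polynomials of degree $n$ whose difference has degree at most $n/12$ are affine polynomials in one and the same polynomial. In characteristic at least $5$, a difference of degree less than $3n/10$ is enough.
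\end{abstract}

{\bf Keywords:} Complete permutation polynomials, exceptional polynomials, Chowla--Zassenhaus conjecture, wild ramification.

\section{Introduction}

Let $q$ be a power of a prime $p$. A polynomial $f\in\F_q[x]$ is a \emph{permutation polynomial} (PP) if it permutes $\F_q$. It is a \emph{complete permutation polynomial} (CPP) if $f(x)+x$ does so as well. It is \emph{exceptional} if it permutes infinitely many finite extensions of $\F_q$. Every PP of degree at most $q^{1/4}$ is exceptional \cite[Theorem 8.4.19]{Z}. Polynomials $\sum a_ix^{p^i}$ are called \emph{linearized}, and a linearized polynomial plus a constant is called \emph{affine}.

CPPs yield orthogonal Latin squares and bent-negabent functions, and much work since \cite{NR} has gone into finding all CPPs of a prescribed shape. Bartoli, Giulietti, Quoos, and Zini \cite{BGQZ} used exceptional polynomials to treat monomials of degree $\frac{q^n-1}{q-1}+1$ over $\F_{q^n}$; see \cite{DXZ} for a recent classification of another family. Here we prescribe no shape and only bound the degree.

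Over prime fields the answer is known. Cohen \cite{C} proved the conjecture of Chowla and Zassenhaus \cite{CZ} that $\F_p$ has no CPP of degree $n\ge2$ when $p$ is large, namely when $p>(n^2-3n+4)^2$. In the same range, Cohen, Mullen, and Shiue \cite{CMS} showed that a non-constant difference of two PPs of degree $n$ has degree at least $3n/5$. Both proofs depend on the degree being prime to $p$, in which case an exceptional polynomial is composed of powers and Dickson polynomials. For general finite fields there are analogues in terms of the Carlitz rank \cite{A,ITW}, and bounds on the number of $c$ for which $f(x)+cx$ is a PP \cite{WMS}.

We prove versions of both theorems for all finite fields, with no restriction on the power of $p$ dividing the degree.

\begin{theorem}\label{main}
If $f(x)$ and $f(x)+x$ are exceptional over $\F_q$, then $f$ is affine. Hence the CPPs of $\F_q$ of degree at most $q^{1/4}$ are exactly the polynomials $L(x)+a$ of such degree with $L$ linearized and with neither $L(x)$ nor $L(x)+x$ having a root in $\F_q^*$.
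\end{theorem}

\begin{theorem}\label{gap}
Let $f,g$ be exceptional polynomials of degree $n$ over $\F_q$, and let $t=\deg(f-g)$. Assume one of the following:
\begin{enumerate}[i)]
\item $t\le n/12$;
\item $t<3n/10$, and either $p\ge5$ or $n<28$.
\end{enumerate}
Then $f=L_1\circ h$ and $g=L_2\circ h$ for some $h,L_1,L_2\in\F_q[x]$ with $L_1$ and $L_2$ affine.
\end{theorem}

Theorem \ref{gap} is best possible apart from the values of the constants; see Remark \ref{sharp}.

A composition is exceptional if and only if its factors are. Also, $f$ is exceptional if and only if every absolutely irreducible factor of $f(x)-f(y)$ in $\F_q[x,y]$ is a scalar multiple of $x-y$; see \cite{Z}. By the theorem of Fried, Guralnick, and Saxl \cite{FGS}, in the form given in \cite[Theorem 1.1 and Corollary 1.3]{GRZ}, a separable indecomposable exceptional polynomial of degree $d>1$ has one of three types.
\begin{itemize}
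\item[A)] $d\ne p$ is an odd prime, and up to linear polynomials it is a Dickson polynomial $D_d(x,a)$, where $D_d(x,0)=x^d$.
\item[B)] $d$ is a power of $p$, and the arithmetic monodromy group has a normal elementary abelian subgroup of order $d$.
\item[C)] $p\in\{2,3\}$ and $d=s(s-1)/2$, where $s=p^r$ with $r>1$ odd.
\end{itemize}
This list rests on the classification of finite simple groups, and so do our results. For type C) we use the work of Guralnick, Rosenberg, and Zieve \cite{GRZ,GZ}. Type B) is studied in \cite{GM,M}. We need no list of these polynomials, and we prove the properties that we use.

The idea of the proof is as follows. Let $h$ be an indecomposable right factor of $f$. If $y$ is an algebraic function of $x$ with $h(y)=h(x)$, then $g(y)-g(x)$ has degree at most $t$ at infinity. We show that, when $g$ is not affine, so much cancellation violates B\'ezout's inequality unless $g$ is a polynomial in $h$.

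Section \ref{prelim} introduces a measure of this cancellation, and Section \ref{roots} computes it for each type. Sections \ref{secAB} and \ref{secC} contain the main estimates, Theorems \ref{thmAB} and \ref{thmC}. Theorems \ref{main} and \ref{gap} are deduced in Section \ref{final}.

\section{Preliminaries}\label{prelim}

Let $k$ be an algebraic closure of $\F_q$, let $K=k((1/x))$, and let $\Kb$ be an algebraic closure of $K$. The degree, that is, the negative of the valuation, extends uniquely to $\Kb$. Elements of degree at most $0$ have a residue in $k$.

\begin{definition}
Let $X,Y\in\Kb$ have the same positive degree. The \emph{slope} of $Y$ over $X$ is the residue of $Y/X$. The \emph{contact} of $X$ and $Y$ is
$$\lambda(X,Y)=1-\frac{\deg(X-Y)}{\deg X}\in[0,\infty].$$
For a finite set $C$ we write $\lambda(Y,C)=\sum_{Z\in C}\lambda(Y,Z)$.
\end{definition}

The contact is positive exactly when the slope is $1$. We have $\lambda(X,Z)\ge\min\{\lambda(X,Y),\lambda(Y,Z)\}$, with equality if the last two numbers differ. Also $\lambda(X^p,Y^p)=\lambda(X,Y)$, and for a non-constant affine $L$,
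\begin{equation}\label{affine}
\lambda(X,Y)<1\quad\Longrightarrow\quad\lambda(L(X),L(Y))=\lambda(X,Y).
\end{equation}

Let $w$ be a separable polynomial of degree $d=d_pd'$, where $d_p$ is a power of $p$ and $p\nmid d'$. Denote by $R_w(X)$ the set of the $d$ roots of $w(T)-w(X)$. They have the same degree as $X$, and each $d'$-th root of unity is the slope over $X$ of exactly $d_p$ of them. Factoring $w(Y)-w(X)$ gives
\begin{equation}\label{average}
\lambda(w(X),w(Y))=\frac1d\,\lambda(Y,R_w(X)).
\end{equation}

The geometric monodromy group $G$ of $w$ is the Galois group of $w(T)-w(x)$ over $k(w(x))$. Let $\Gamma_w$ be the automorphism group of $\Kb$ over $k((1/w(x)))$. It preserves degrees, and it induces on $R_w(x)$ a transitive group $I\le G$, the inertia group at infinity. Sending $\gamma$ to the slope of $\gamma x$ maps $I$ homomorphically onto the $d'$-th roots of unity. We call the kernel $U$.

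If $X=v(x)$ is a non-constant polynomial, then $x\mapsto X$ extends to a $k$-automorphism of $\Kb$ which multiplies degrees by $\deg v$. So statements on slopes and contacts in $R_w(x)$ carry over to $R_w(X)$.

\begin{definition}
A finite set $C\subset\Kb$ of elements of degree $\deg X$ is \emph{stable} over $X$ if $\prod_{Z\in C}(T-Z)=P_C(X,T)$ for a polynomial $P_C$ over $k$. It is \emph{symmetric} if moreover $P_C(X,T)=\pm P_C(T,X)$.
\end{definition}

The stable subsets of $R_w(x)$ are the unions of orbits of the stabilizer of $x$ in $G$. Such a union is symmetric when the corresponding $G$-invariant relation on $R_w(x)$ is symmetric. If $w$ is exceptional and $d>1$, each absolutely irreducible factor of $w(T)-w(x)$ other than $T-x$ has a different conjugate over $\F_q$. Hence $d\ge3$, and every root lies in a stable set of size less than $d/2$.

The next lemma is B\'ezout's inequality for the intersections at infinity.

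\begin{lemma}\label{bezout}
Let $v\in k[x]$ be non-constant, let $C$ be stable over $x$, and let $C'$ be stable over $v(x)$ and disjoint from $v(C)$. Then
$$\sum_{y\in C}\lambda(v(y),C')\le|C|\,|C'|.$$
Elements of $C$ which are conjugate over $K$ give equal terms. If $C'$ is symmetric, then so do elements of the form $\gamma x$ and $\gamma^{-1}x$, where $\gamma$ is a degree-preserving $k$-automorphism of $\Kb$.
\end{lemma}
\begin{proof}
We have $\deg P_{C'}(v(x),v(y))=(|C'|-\lambda(v(y),C'))\deg v$. The product of the elements $P_{C'}(v(x),v(y))$ over $y\in C$ is a non-zero polynomial in $x$, so its degree is non-negative. The last two claims follow by applying the relevant automorphism to $P_{C'}(v(x),v(y))$.
\end{proof}

The disjointness hypothesis will be supplied by the following remark. Let $h\in\F_q[x]$ be separable and indecomposable, and let $v\in\F_q[x]\setminus\F_q[h]$. Then $\F_q(h,v)=\F_q(x)$ by L\"uroth's theorem, and so
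\begin{equation}\label{distinct}
v(y)\ne v(x)\qquad\text{for all }y\in R_h(x)\setminus\{x\}.
\end{equation}

Finally, fix $X$, a rational number $\mu>0$, and $\xi\in\Kb$ of degree $(1-\mu)\deg X$. When $\lambda(X,Y)\ge\mu$, let $c(Y)$ be the residue of $(Y-X)/\xi$. Then $c(Y)=c(Y')$ if and only if $\lambda(Y,Y')>\mu$. A degree-preserving $k$-automorphism $\gamma$ with $\lambda(X,\gamma X)\ge\mu$ satisfies
\begin{equation}\label{leading}
c(\gamma Y)=\chi(\gamma)\,c(Y)+c(\gamma X),
\end{equation}
where $\chi(\gamma)$ is the residue of $\gamma\xi/\xi$. Thus a group of such automorphisms acts on $k$ by polynomials of degree one.

\section{The roots of indecomposable exceptional polynomials}\label{roots}

In this section $w$ is a separable indecomposable exceptional polynomial of degree $d>1$.

\subsection{Polynomials of type A)}

Here $I$ is cyclic of order $d$, and the roots have distinct slopes. For a $d$-th root of unity $\zeta\neq1$, the two roots of slopes $\zeta^{\pm1}$ form a symmetric stable set. Indeed, for $w=D_d(x,a)$ they are the roots of
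$$T^2-(\zeta+\zeta^{-1})xT+x^2+(\zeta-\zeta^{-1})^2a.$$

\subsection{Polynomials of type B)}

\begin{proposition}\label{typeB}
Let $w$ be of type B). Then $I=V\rtimes I_0$, where $V$ is regular and elementary abelian and $I_0$, the stabilizer of $x$, is cyclic of order $e$ prime to $p$. Moreover:
\begin{enumerate}[i)]
\item $R_w(x)\setminus\{x\}$ is a disjoint union of stable sets of size $e$, each consisting of conjugates over $K$, and $d\ge2e+1$;
\item any two distinct roots have contact $1/e$;
\item if $e=1$, then $w$ is affine.
\end{enumerate}
\end{proposition}
\begin{proof}
The arithmetic monodromy group is primitive. So its normal elementary abelian subgroup $V$ is regular and is its only minimal normal subgroup. Hence $G=V\rtimes G_0$, with $G_0$ the stabilizer of $x$. By Clifford's theorem the dual space $V^*$ is a direct sum of irreducible $G_0$-modules, conjugate under the arithmetic point stabilizer.

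For $0\ne\phi\in V^*$, let $G_\phi$ be its stabilizer in $G_0$. Put $N=VG_\phi$ and $N'=(\ker\phi)G_\phi$, so that $N'$ is normal of index $p$ in $N$. Fix a prime $\ell\ne p$. Suppose that a $\overline{\mathbb Q}_\ell[G]$-module contains a vector $\eta\ne0$ on which $N$ acts through a non-trivial character of $N/N'$. If $J\le G$ and $J\cap N\le N'$, then
\begin{equation}\label{trace}
\sum_{\gamma\in J/(J\cap N)}\gamma\eta
\end{equation}
is fixed by $J$. It is not fixed by $V$, and in particular it is non-zero, because its terms belong to distinct non-trivial characters of $V$.

Let $\Omega$ be the splitting field of $w(T)-w(x)$ over $k(w(x))$. We first apply \eqref{trace} with $J=G_0$ to the $\ell$-adic Tate module of the Jacobian of $\Omega$, tensored with $\overline{\mathbb Q}_\ell$. The fixed space of a subgroup has dimension twice the genus of its fixed field. Since $\Omega^{G_0}=k(x)$, no such $\eta$ exists. Therefore $\Omega^{N'}$ and $\Omega^N$ have the same genus, say $\mathfrak g$.

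Next we apply \eqref{trace} to the permutation module. It contains such an $\eta$, namely a non-trivial character of $V/\ker\phi$ viewed as a function on $V$. Every conjugate $J$ of $I$ is transitive and so fixes only constant functions. Thus $J\cap N\not\le N'$, which means that every place of $\Omega^N$ above infinity ramifies in $\Omega^{N'}$.

The Riemann--Hurwitz formula for the Artin--Schreier extension $\Omega^{N'}/\Omega^N$ now reads
$$\sum_P(j_P+1)=2-2\mathfrak g,$$
where $P$ runs over the ramified places and $j_P\ge1$ is the ramification break. So $\Omega^N$ has exactly one place $P$ above infinity, and $j_P=1$.

It follows that $G=IN$ for every $\phi$. Hence the image of $I$ in $G/V\cong G_0$ has the same orbits on $V^*$ as $G_0$, and so the same submodules. This image acts faithfully and semisimply, so it has no non-trivial normal $p$-subgroup. Thus the Sylow $p$-subgroup of $I$ lies in $V$, and it equals $V$ by transitivity. This gives $I=V\rtimes I_0$ as stated.

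On each irreducible summand of $V^*$, the non-zero orbits of the cyclic group $I_0$ have length equal to the order of its image. These are also $G_0$-orbits, so the length is the same for all summands, and hence equals $e$. Therefore $I_0$ acts freely on the non-zero vectors of $V^*$ and of $V$. A linear group has equally many orbits on $V$ and on $V^*$, so $I_0$ and $G_0$ have the same orbits on $V$. These orbits have size less than $d/2$, and i) follows. If $e=1$, then $G=V$ is a $p$-group of automorphisms of $k[x]$. It consists of translations, which gives iii).

Since $I\cap N=V$, the completion of $\Omega^N$ is the fixed field of $V$ in the completion $\widehat\Omega$. As $j_P=1$ for all $\phi$, every subextension of degree $p$ of $\widehat\Omega/\widehat\Omega^V$ has break $1$. By Herbrand's theorem \cite[Chapter IV]{S}, the only break of $V$ is $1$. Now $x$ has a pole of order $e$ in $\widehat\Omega$, and $p\nmid e$. So $\gamma x/x-1$ is a uniformizer for $1\ne\gamma\in V$, which proves ii).
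\end{proof}

\subsection{Polynomials of type C)}

We use the following facts from \cite[Theorems 1.3, 1.6, 2.1]{GZ} and \cite[Corollary 1.3]{GRZ}. The group $G$ is $\mathrm{PSL}_2(s)$, the stabilizer of $x$ is dihedral of order $2(s+1)/\gcd(2,s-1)$, and $I$ is a Borel subgroup. Its ramification groups satisfy $U=I_1=\dots=I_m\ne I_{m+1}=1$. Here $m$ divides $s+1$ if $p=2$, and $m$ divides $(s+1)/4$ if $p=3$.

We call $w$ \emph{extremal} if $m=s+1$ or $m=(s+1)/4$, respectively. Up to linear polynomials over $k$ on both sides, an extremal $w$ equals
\begin{align*}
E&=\sum_{j=0}^{r-1}x^{M(2^j-1)+1}=x^d+x^{d-Ms/4}+\cdots&&(p=2),\\
E&=x(x^M+1)\left(\frac{(x^M+1)^{M-1}-1}{x^M}\right)^2=x^d+x^{d-M(M-1)}-x^{d-M^2}+\cdots&&(p=3),
\end{align*}
where $M=s+1$ if $p=2$ and $M=(s+1)/2$ if $p=3$.

Note that $d'$ is $s-1$ or $(s-1)/2$, so it is prime to $6$ and at least $7$. Distinct roots of the same slope have contact $m$. For $p=3$ this holds because $I$ is regular, so that $K$ is the local splitting field. For $p=2$, the field $K$ is fixed by a subgroup of order $2$ of the abelian group $U$, and the quotient has the same unique break $m$.

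We define an involution $y\mapsto y^*$ of $R_w(x)$. For $p=2$ it is the non-trivial element of $I$ fixing $x$; it preserves slopes. For $p=3$ we put $(\gamma x)^*=\gamma^{-1}x$ for $\gamma\in I$; this fixes only $x$, as $|I|$ is odd. In both cases $y$ and $y^*$ lie in the same symmetric stable sets, and they give equal terms in Lemma \ref{bezout} when $C'$ is symmetric.

The sets in the next proposition are the circles of a finite upper half plane; compare \cite{T}.

\begin{proposition}\label{circles}
The set $R_w(x)\setminus\{x\}$ has a partition into symmetric stable sets, called \emph{circles}, as follows.
\begin{enumerate}[i)]
\item If $p=2$, there are $s/2-1$ circles, all of size $s+1$. Each contains exactly one root of slope $1$, and $y^*=y$ if and only if $y$ has slope $1$.
\item If $p=3$, there are $(s-1)/2$ circles, one of size $(s+1)/2$ and the others of size $s+1$. Some circle of size $s+1$ contains four roots of slope $1$.
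\end{enumerate}
\end{proposition}
\begin{proof}
Let $p=2$, and let $D$ be the stabilizer of $x$. The $s^2-1$ involutions of $G$ are conjugate and $s+1$ of them lie in $D$, so each fixes $s/2$ roots. These roots form an orbit of the elementary abelian Sylow subgroup containing the involution. In particular, $*$ fixes exactly the roots of slope $1$.

Two distinct point stabilizers share at most two elements, and $(s+1)(s/2-1)=d-1$. So each $y\ne x$ is fixed by exactly one involution of $D$. Hence the $D$-orbit of $y$ has size $s+1$. It is symmetric, since the corresponding Sylow subgroup has an element swapping $x$ and $y$. Each of the $s/2-1$ orbits has odd size and so contains a fixed point of $*$. By counting, it contains only one.

Let $p=3$ and $\iota^2=-1$. Identify the roots with the pairs $a\pm b\iota$, where $a,b\in\F_s$ and $b\ne0$. We can do so with $G$ acting by fractional linear maps, $U$ by translations, and $x$ corresponding to $\pm\iota$. The function
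$$\rho=\frac{(a-a')^2+b^2+b'^2}{2bb'}$$
of two pairs is defined up to sign, symmetric, and $G$-invariant. We take as circles its level sets around $x$. They are given by $a^2+(b-\rho)^2=\rho^2-1$ with $\rho\ne\pm1$. This equation has $s+1$ solutions, all with $b\neq0$. They give $s+1$ pairs if $\rho\ne0$, and $(s+1)/2$ pairs if $\rho=0$.

The roots of slope $1$ are the pairs $a\pm\iota$, for which $\rho=\pm(a^2+2)/2$. Among the $s+1$ solutions of $a^2+a'^2=-4$ choose one with $a'\ne\pm a$. Then $aa'\ne0$, and $\pm a,\pm a'$ give four such roots on one circle with $\rho\neq0$.
\end{proof}

\begin{lemma}\label{extremal}
Let $h,v$ be extremal of the same degree $d$, with $v\notin\F_q[h]$. Then $\lambda(v(x),v(y))<2/3$ for some $y\in R_h(x)$.
\end{lemma}
\begin{proof}
After linear changes over $k$ we have $h=E$ and $v=a^{-d}E(a(x+b))\ne E$. Put $u=v-h$, so that $v(y)-v(x)=u(y)-u(x)$. If $b\ne0$, then $\deg u=d-d_p$. If $b=0$, then $a^M\ne1$, since all exponents in $E$ are congruent modulo $M$. For $p=2$ this gives $\deg u=d-Ms/4$.

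In these two cases $d'\nmid\deg u$. A root $y$ whose slope has order $d'$ then satisfies $\deg(u(y)-u(x))=\deg u$. So $\lambda(v(x),v(y))=1-(\deg u)/d\le9/14$.

If $b=0$ and $p=3$, then $\deg u$ is $d-M(M-1)$ or $d-M^2$, and both are prime to $3$. A root $y\ne x$ of slope $1$ satisfies $\deg(u(y)-u(x))=\deg u-m$. So $\lambda(v(x),v(y))\le(M^2+m)/d<2/3$.
\end{proof}

\subsection{Nearest roots}

Put $m=0$ in type A) and $m=1/e$ in type B). In every type, distinct roots of the same slope now have contact $m$. Let
$$\delta=(d_p-1)m/d,$$
and note that $\delta<1$. In type C), since $s+1$ is odd for $p=2$ and $(s+1)/4$ is prime to $6$ for $p=3$, we have
\begin{equation}\label{delta}
\delta\le\begin{cases}1/3&\text{if $p=2$ and $w$ is not extremal,}\\
14/27&\text{if $p=3$,}\\
14/135&\text{if $p=3$ and $w$ is not extremal.}\end{cases}
\end{equation}

Call $Z\in R_w(X)$ a \emph{nearest root} to $Y$ if $\lambda(Y,Z)$ is maximal. At most $d_p$ roots have positive contact with $Y$, and at most one has contact greater than $m$. So by \eqref{average} a nearest root satisfies
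\begin{equation}\label{nearest}
\lambda(w(X),w(Y))\le\min\left\{\frac{\lambda(Y,Z)}{d'},\ \delta+\frac{\lambda(Y,Z)}d\right\}.
\end{equation}

In the next two lemmas $h$ is of type A) or C), and $S$ is a group of slopes of roots in $R_h(x)$. We write $R_S$ for the set of roots in $R_h(x)$ with slope in $S$, and $R_1$ for those of slope $1$. The stabilizer of $R_S$ in the inertia group of $h$ is $J=U\rtimes\langle\gamma\rangle$, where $\gamma$ has order $|S|$. In type C), a normal subgroup of $J$ containing a non-trivial power of $\gamma$ contains $U$, since that power centralizes no non-trivial element of $U$.

\begin{lemma}\label{strict}
Let $h$ be of type C), let $S\ne1$, let $v\in\F_q[x]$ be non-constant, and let $\mu$ be a positive integer. If $\lambda(v(x),v(y))\ge\mu$ for all $y\in R_S$, then all these inequalities are strict.
\end{lemma}
\begin{proof}
Apply \eqref{leading} with $X=v(x)$ and $\xi=X^{1-\mu}$. Then $\chi$ is trivial, so $\beta\mapsto c(v(\beta x))$ is a homomorphism from $J$ to the additive group of $k$. Its kernel contains $\gamma$, and so equals $J$.
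\end{proof}

\begin{lemma}\label{frobenius}
Let $w$ be of type B), and let $v\in\F_q[x]$ be non-constant. Put $X=v(x)$, and assume that $\lambda(w(X),w(v(y)))>1/e$ for all $y\in R_S$. Let $Z(y)\in R_w(X)$ be the nearest root to $v(y)$. Then $Z(R_S)=Z(R_1)$. If $Z$ is not constant, then $|S|$ divides $e$.
\end{lemma}
\begin{proof}
By \eqref{average}, $Z(y)$ is the only root whose contact with $v(y)$ exceeds $1/e$. Define $c$ using $\mu=1/e$ and $\xi=(x^{1/e})^{(e-1)\deg v}$. Then $c$ is injective on $R_w(X)$, and $c(Z(y))=c(v(y))$. Apply \eqref{leading} to the inertia group $V\rtimes I_0$ of $w$. The group $V$ acts on $k$ by translations, and $I_0$ by multiplication by the $e$-th roots of unity. So $W=c(R_w(X))$ is a vector space over the field generated by these roots of unity.

We may assume that $Z$ is not constant. An element of $\Gamma_h$ fixing all roots of $h$ then fixes two points of $k$, so \eqref{leading} defines an action of $J$ on $k$. The group $U$ acts by the translations in $W_1=c(v(R_1))$. The element $\gamma$ acts as $z\mapsto\chi z+b$ with $b\in W$, and $\chi W_1=W_1$.

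The slope $\zeta$ of $\gamma x$ satisfies $\zeta^{\deg v}=1$, because $\lambda(X,v(\gamma x))>0$. Hence $\chi^e=1$. As $\gamma$ has order prime to $p$, it fixes a point $c_0\in W$: take $c_0=0$ if $\chi=1$, and $c_0=b/(1-\chi)$ otherwise. The roots of slope $\zeta^j$ are mapped by $c\circ v$ onto the coset $(1-\chi^j)c_0+W_1$. The sum of these cosets over $0\le j<|S|$ is $|S|c_0+W_1$.

Let $\sigma$ be an automorphism of $\Kb$ which raises the coefficients of series in $x^{-1/e}$ to the $q$-th power. It permutes $R_S$ and $R_w(X)$, and it raises slopes and values of $c$ to the $q$-th power. So it preserves $W$, $W_1$, and the above sum. Therefore $c_0^q-c_0\in W_1$.

If $Z\in R_w(X)$ and $c(Z)\in\F_q$, then $\sigma Z=Z$. The absolutely irreducible factor of $w(T)-w(X)$ vanishing at $Z$ is then defined over $\F_q$, and exceptionality gives $Z=X$. Thus $z\mapsto z^q-z$ is bijective on $W$ and on $W_1$. Hence $c_0\in W_1$, and $Z(R_S)=Z(R_1)$.

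In particular $W_1\neq0$, so $h$ is of type C) and $U$ acts non-trivially. Then no non-trivial power of $\gamma$ acts trivially. So $\chi$ has order $|S|$, and $|S|$ divides $e$.
\end{proof}

\section{Right factors of type A) and B)}\label{secAB}

In this section $g\in\F_q[x]$ is exceptional and not affine.

\begin{theorem}\label{thmAB}
\begin{enumerate}[i)]
\item Let $C$ be a stable set over $x$ whose elements are conjugate over $K$. If $y\in C$ and $g(y)\ne g(x)$, then $\lambda(g(x),g(y))\le7/10$.
\item Let $h$ be of type A) or B), with $g\notin\F_q[h]$. Then $\lambda(g(x),g(y))\le7/10$ for some $y\in R_h(x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $h$ of type B), part ii) follows from part i), Proposition \ref{typeB}, and \eqref{distinct}. So in ii) let $h$ be of type A), and let $y$ range over $R_h(x)\setminus\{x\}$.

Write $g=L\circ w\circ v$ over $\F_q$, where $L$ is affine and $w$ is separable, indecomposable, and not affine. Put $X=v(x)$ and $Y=v(y)$; then $Y\notin R_w(X)$. Suppose that the claim fails. By \eqref{affine}, the number $\lambda_0=\lambda(w(X),w(Y))$ exceeds $7/10$ for every $y$ under consideration. Lemma \ref{bezout} gives
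\begin{equation}\label{oneplace}
\lambda(Y,C')\le|C'|.
\end{equation}
In i) this holds for all stable $C'\subseteq R_w(X)$. In ii) it holds for the symmetric ones, since $y$ lies in a stable set $\{\gamma x,\gamma^{-1}x\}$. We treat the types of $w$ in turn.

\begin{itemize}
\item $w$ is of type A). A nearest root to $Y$ lies in a symmetric stable set of size at most $2$. So $\lambda_0\le2/d\le2/3$.

\item $w$ is of type B). Then $e\ge2$. The nearest root to $Y$ lies in a set $C'$ of size at most $e$ satisfying \eqref{oneplace}. In i) this follows from Proposition \ref{typeB}. In ii) the nearest root is $X$ by Lemma \ref{frobenius}, as $R_1=\{x\}$. All other roots have contact $1/e$ with $Y$, so
$$\lambda_0\le\frac{|C'|+(d-|C'|)/e}{d}\le\frac1e+\frac{e-1}{2e+1}\le\frac7{10}.$$

\item $w$ is of type C). By \eqref{nearest} and \eqref{oneplace}, $\lambda_0\le\delta+(s+1)/d$. By \eqref{delta} this is less than $7/10$, unless $p=2$ and $w$ is extremal. Consider this last case. If $Y$ has slope $1$ over $X$, then $\lambda(X,Y)\le1<m$. All roots then have contact at most $1$ with $Y$, and $\lambda_0\le1/d'$. Otherwise the roots with the slope of $Y$ are paired by $*$, so they lie on at most $s/4$ circles. Then $\lambda_0\le s(s+1)/(4d)\le9/14$.
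\end{itemize}
Each case contradicts $\lambda_0>7/10$.
\end{proof}

\section{Right factors of type C)}\label{secC}

In this section $h$ is of type C), with parameters $s,m$ and degree $n=n_pn'$. We put $\theta=11/12$.

\begin{theorem}\label{thmC}
Let $g$ be exceptional, with $g\notin\F_q[h]$. Then $\lambda(g(x),g(y))<\theta$ for some $y\in R_h(x)$.
\end{theorem}

A circle has many places at infinity, so \eqref{oneplace} is no longer available. Instead we remove the left factors of $g$ one at a time, with the help of the following bounds. Below, $d$, $\delta$, $e$, $\tilde s$, $\tilde m$ denote the parameters of such a factor $w$.

\begin{lemma}\label{bounds}
Let $v$ be separable and exceptional, with $v\notin\F_q[h]$.
\begin{enumerate}[i)]
\item $\lambda(v(y),v(y'))\le n'+2$ for distinct $y,y'\in R_h(x)$.
\item If $\deg v>1$, then for some $y\in R_1$ the contact $\lambda(v(x),v(y))$ is less than $\theta(s-1)$ if $p=2$, and less than $(s+1)/4$ if $p=3$.
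\end{enumerate}
\end{lemma}
\begin{proof}
For i) we may take $y'=x$ by transitivity. Apply Lemma \ref{bezout} to the circle through $y$ and to $C'=\{v(x)\}$. For $p=2$ this gives the bound $s+1=n'+2$. For $p=3$ the terms of $y$ and $y^*$ agree, which gives the bound $(s+1)/2=n'+1$.

For ii) write $v=w\circ u$ with $w$ indecomposable, and put $X=u(x)$. Let $p=2$ and $x\ne y\in R_1$. A nearest root to $u(y)$ lies in a stable set of size less than $d/2$. By Lemma \ref{bezout} and \eqref{nearest},
$$\lambda(v(x),v(y))<1+(s+1)/2<\theta(s-1).$$

Let $p=3$, and suppose that the claim fails. Take a circle $C$ of size $s+1$ with four roots of slope $1$. These four already contribute $s+1$ to $\sum_{y\in C}\lambda(v(x),v(y))$. By Lemma \ref{bezout} the sum equals $s+1$ and its other terms vanish. By \eqref{average},
$$\sum_{y\in C}\lambda(u(y),R_w(X))=(s+1)d.$$
So equality holds in Lemma \ref{bezout} both for $\{X\}$ and for $R_w(X)\setminus\{X\}$. Hence one of the four roots, say $y$, has $\lambda(X,u(y))\ge(s+1)/4>1$.

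If $w$ is of type A) or B), then $X$ is the nearest root to $u(y)$. Its contact with $u(y)$ is at most $(s+1)/2\le(s+1)d/6$, by the proof of i). If $w$ is of type C), a nearest root has contact at most $(s+1)(\tilde s+1)<(s+1)d/6$. In both cases \eqref{nearest} gives $\lambda(v(x),v(y))<1+(s+1)/6<(s+1)/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Call a pair $(v,S)$ \emph{admissible} if $v\notin\F_q[h]$ is separable and exceptional, $S\ne1$ is a group of $n'$-th roots of unity, and
$$\lambda(v(x),v(y))\ge\theta n'/|S|\qquad\text{for all }y\in R_S.$$
Suppose that the theorem fails. Writing $g=v^{p^j}$ with $v$ separable, we get an admissible pair with $|S|=n'$. Choose an admissible pair $(v,S)$ with $\deg v$ minimal. Since $S\ne1$, we have $\deg v>1$. Write $v=w\circ u$ with $w$ indecomposable, and put
$$X=u(x),\qquad i=n'/|S|,\qquad\Lambda=\theta i,\qquad S_0=\{\zeta\in S:\zeta^{\deg u}=1\}.$$
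Then $u\notin\F_q[h]$. Every $\zeta\in S$ satisfies $\zeta^{\deg v}=1$, so $[S:S_0]$ divides $d'$. For $y\in R_S$ let $Z(y)\in R_w(X)$ be a nearest root to $u(y)$. By \eqref{nearest},
\begin{equation}\label{lower}
\lambda(u(y),Z(y))\ge d'\Lambda\ge\frac{\theta n'}{|S_0|},\qquad\lambda(u(y),Z(y))\ge\Lambda':=d(\Lambda-\delta).
\end{equation}

\medskip\noindent{\bf Case 1: $w$ is of type A).}
Here $Z(y)=X$ for $y\in R_{S_0}$. So $S_0=1$, as otherwise $(u,S_0)$ is admissible. Hence $\lambda(u(y),Z(y))\ge\theta n'$ on $R_S$. If $p=3$, apply Lemma \ref{bezout} to a circle with four roots of slope $1$ and to $\{X\}$. This gives $2\theta(s-1)\le s+1$, which is false.

If $p=2$, take $y=\gamma x\in R_S$ of slope $\zeta\ne1$, and let $y'=\gamma^{-1}x$. The four distinct roots $y,y^*,y',y'^*$ lie on one circle. Their images under $Z$ have slopes $\zeta^{\pm\deg u}$ and form a stable set of size $2$. Lemma \ref{bezout} gives $4\theta(s-1)\le2(s+1)$, which is again false.

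\medskip\noindent{\bf Case 2: $w$ is of type B).}
If $e=1$ and $\Lambda<1$, then $(u,S)$ is admissible by \eqref{affine}, against minimality. Otherwise $\Lambda>1/e$, and Lemma \ref{frobenius} applies. If $Z$ is constant, it equals $X$, and $(u,S)$ is admissible by \eqref{lower}. So $Z$ is not constant, and $|S|$ divides $e$. Since $Z(R_S)=Z(R_1)$, there are $y\ne y'$ with $Z(y)=Z(y')$. Then
$$\lambda(u(y),u(y'))\ge d(\Lambda-1/e)>2(e\Lambda-1)\ge2\theta n'-2>n'+2,$$
contrary to Lemma \ref{bounds} i).

\medskip\noindent{\bf Case 3: $w$ is of type C).}
For $y\in R_{S_0}$ the root $Z(y)$ has slope $1$ over $X$. Hence
\begin{equation}\label{slopeone}
\lambda(X,u(y))\ge\min\{d'\Lambda,\tilde m\}\qquad\text{for all }y\in R_{S_0}.
\end{equation}

\emph{Step 1: $S_0=1$.} Suppose not. If $d'\Lambda>\tilde m$, then $\lambda(X,u(y))>\tilde m$ on $R_{S_0}$ by Lemma \ref{strict}, and so $Z(y)=X$ there. Whether or not $d'\Lambda>\tilde m$, it follows that $\lambda(X,u(y))\ge d'\Lambda$ on $R_{S_0}$. Then $(u,S_0)$ is admissible, a contradiction. In particular $|S|$ divides $d'$, and $d'\Lambda\ge\theta n'$.

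\emph{Step 2: $\delta\le3\Lambda/5$.} Suppose not. Then $i=1$, since $\delta<1$. By \eqref{delta}, $p=2$ and $w$ is extremal. So \eqref{slopeone} gives $\lambda(X,u(y))\ge\theta d'$ on $R_1$. As $n'$ divides $d'$, Lemma \ref{bounds} shows that $d'=n'$ and that $u$ is linear. Then $m\ge\theta(s-1)$, so $h$ is extremal. This contradicts Lemma \ref{extremal}.

\emph{Step 3: $\tilde s=s$ and $i=1$.} By the first two steps, and since $d_p\ge4$,
$$\Lambda'\ge\tfrac25d\Lambda\ge\tfrac25d_p\theta n'\ge\tfrac{22}{15}n'>n'+2.$$
So $Z$ is injective, by Lemma \ref{bounds} i). It maps $R_1$ to roots of slope $1$, whence $s\le\tilde s$. Take $y\in R_S$ of slope different from $1$, and apply Lemma \ref{bezout} to the circles through $y$ and $Z(y)$. The terms of $y$ and $y^*$ give $2\Lambda'\le(s+1)(\tilde s+1)$. Also $2\Lambda'\ge\frac{11}{30}i\tilde s(\tilde s-1)$. Therefore
$$i\tilde s\le\frac{30}{11}(s+1)\frac{\tilde s+1}{\tilde s-1}\le\frac{30}{11}\cdot\frac98\cdot\frac97\,s<4s.$$
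Both $s$ and $\tilde s$ are odd powers of $p$, and $i$ is prime to $6$. The claim follows.

\emph{Step 4: $w$ is not extremal.} Suppose that it is. For $p=2$ we would have $\delta=1-1/d$, against Step 2. So $p=3$, and \eqref{slopeone} gives $\lambda(X,u(y))\ge(s+1)/4$ on $R_1$. By Lemma \ref{bounds} ii), $u$ is linear. Then $m\ge(s+1)/4$, so $h$ is extremal. This contradicts Lemma \ref{extremal}.

\emph{Step 5: conclusion.} Now $R_S=R_h(x)$. A circle $C\subset R_h(x)$ of size $s+1$ contains $\lfloor(s+1)/2\rfloor$ pairs $\{y,y^*\}$ with $y\ne y^*$. This exceeds the number of circles in $R_w(X)$. So some circle $C'$ contains $Z(y)$ for members $y$ of two different pairs. Four terms in Lemma \ref{bezout} are then at least $\Lambda'$. Thus $4\Lambda'\le(s+1)^2$, that is,
$$\frac{11}{12}\le\delta+\frac{(s+1)^2}{2s(s-1)}.$$
For $s\ge27$ the right side is less than $1/3+0.56$ by \eqref{delta}. For $s=8$ and $\tilde m=1$ it is $93/112$. Both are less than $11/12$.

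There remains the case $s=8$, $\tilde m=3$, in which $\Lambda'=50/3$. Together with $Z(y)$, the circle $C'$ contains $Z(y)^*\ne Z(y)$, which has contact $3$ with $u(y)$. So each of the four terms is at least $59/3$. The root of slope $1$ in $C$ contributes at least $3$ more, by \eqref{slopeone} and because $C'$ contains a root of slope $1$. The total is at least $245/3>81$, which contradicts Lemma \ref{bezout}.
\end{proof}

\section{Differences of exceptional polynomials, and CPPs}\label{final}

\begin{proof}[Proof of Theorem \ref{gap}]
We use induction on $n$. If $f-g$ is constant, take $h=f$. If $f$ and $g$ are both affine, take $h=x$. So assume that $t\ge1$ and, by symmetry, that $g$ is not affine. If $y\in\Kb$ has degree $1$ and $f(y)-f(x)\in k$, then $\deg(g(y)-g(x))\le t$. For such $y$,
\begin{equation}\label{close}
\lambda(g(x),g(y))\ge1-t/n>7/10.
\end{equation}

If $f$ is affine, choose $a\in k$ with $g(x+a)\ne g(x)$. Then \eqref{close} holds for $y=x+a$, contrary to Theorem \ref{thmAB} i) with $C=\{x+a\}$.

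So $f$ is not affine, and it has a separable indecomposable right factor $h$ of degree greater than $1$. Now \eqref{close} holds for all $y\in R_h(x)$. If $h$ is of type A) or B), then $g\in\F_q[h]$ by Theorem \ref{thmAB}. If $h$ is of type C), then $p\le3$ and $n\ge28$. Hence $t\le n/12$, and $g\in\F_q[h]$ by Theorem \ref{thmC}.

Thus $f=f_0\circ h$ and $g=g_0\circ h$, with $f_0,g_0$ exceptional of degree $n/\deg h$ and $\deg(f_0-g_0)=t/\deg h$. The induction hypothesis applies to $f_0$ and $g_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=\deg f$. If $n\ge4$, then Theorem \ref{gap} applies to $f$ and $f+x$: use ii) for $n<28$, and i) otherwise. We get $x=(L_2-L_1)\circ h$. So $h$ is linear and $f$ is affine.

Suppose that $n\le3$ and that $f$ is not affine. Then $f$ and $f+x$ are separable and indecomposable, so $n=3$. Type B) is excluded by Proposition \ref{typeB}. Hence $p\ne3$, and both polynomials have the form $a(x+b)^3+c$, because $D_3(x,a)$ is not exceptional for $a\ne0$. Comparing the coefficients of $x^3$ and $x^2$ shows that their difference is constant, a contradiction.

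The second assertion follows, since PPs of degree at most $q^{1/4}$ are exceptional and a linearized polynomial is a PP exactly when its kernel on $\F_q$ is trivial.
\end{proof}

\begin{corollary}
Let $f\in\F_q[x]$ have degree at most $q^{1/4}$ and not be affine. Then $f(x)+cx$ is a PP for at most one $c\in\F_q$.
\end{corollary}
\begin{proof}
Two such values $c_1\neq c_2$ would make $(f(x)+c_1x)/(c_2-c_1)$ a CPP.
\end{proof}

\begin{remark}\label{sharp}
We do not know the best constants in Theorem {\rm\ref{gap}}, but the following pairs fail its conclusion. Over $\F_2$, the polynomials $x^{28}$ and $x^{28}+x^{10}+x$ are exceptional, with $t/n=5/14$. Over $\F_5$, so are $f(x)=x(x^2-2)^2$ and $f(x+1)$, with $t/n=2/5$.

Some bound on the degree is needed in the second part of Theorem {\rm\ref{main}}. For infinitely many squares $q$, the field $\F_q$ has complete permutation monomials of degree $q^{1/2}+2$ which are not affine; see {\rm\cite{BGQZ}}.
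\end{remark}

\end{document}
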